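\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title{Universal actions of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the separable Banach spaces whose translation action on closed sets is universal for Borel actions of abelian Polish groups. They are exactly the spaces having every abelian Polish group as a quotient of a closed subgroup. They include $\ell_p$ for $1\leq p<\infty$ but not $c_0$, which solves a problem of Gao and Pestov.
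\end{abstract}

\maketitle

\section{Introduction}

Gao and Pestov (see \cite[Theorems 4.3 and 4.5]{GP}) proved that every abelian Polish group is a quotient of a closed subgroup of $\ell_1$. They deduced that, for $X=\ell_1$ and $X=C([0,1])$, every orbit equivalence relation of an abelian Polish group is Borel reducible to the relation $E_X$ induced by the translation action of $X$ on its closed subsets. At the end of their paper they asked whether this is true for $\ell_p$ with $p>1$, especially for $\ell_2$, and for $c_0$. We know of no earlier answer. In this paper we show that the answer is positive for $\ell_p$, $1<p<\infty$, and negative for $c_0$. In fact, we decide the question for every separable Banach space (Theorem \ref{main}). The relation $E_X$ fails to be universal precisely when there is a constant $K$ such that from every sequence in the unit ball of $X$ one can form arbitrarily long alternating sums of norm at most $K$. We then say that $X$ has bounded alternating sums.

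The best understood actions of Banach spaces are the translation actions of sequence spaces on $\R^\omega$. Dougherty and Hjorth (see \cite{DH}) showed that the coset relations $\R^\omega/\ell_p$ strictly increase with $p$, and Hjorth (see \cite{H}) showed that they are incomparable with $\R^\omega/c_0$. Farah (see \cite{Farah}) and Veli\v{c}kovi\'{c} (see \cite{Vel}) obtained new examples from Tsirelson's construction. Arbitrary actions of $\ell_1$ were used more recently by Allison (see \cite{Allison}) to classify treeable countable equivalence relations. Each of the non-reducibility theorems just mentioned has one particular action as its target, whereas ours apply to all actions of a given space. We prove that $\R^\omega/\ell_p$ is not reducible to any orbit equivalence relation of $c_0$, and that neither $\R^\omega/\ell_p$ nor $\R^\omega/c_0$ is reducible to any orbit equivalence relation of Tsirelson's space $T^*$. Moreover, $E_{c_0}$ and $E_{T^*}$ are incomparable (Theorem \ref{incomparable}).

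For descriptive set theory, the characterization is a dichotomy: a Banach space either classifies all actions of abelian Polish groups or does not even classify $\R^\omega/\ell_1$. For the geometry of Banach spaces, it shows how little of the linear structure survives when subspaces are replaced by subgroups. A linear quotient of a subspace of $\ell_2$ is a Hilbert space, while a quotient of a closed subgroup of $\ell_2$ can be any abelian Polish group. This particular fact has a short proof once the right subgroup is chosen (Example \ref{ellp}). More work is needed for general spaces, which may contain no unconditional basic sequence, and for the negative results, in which neither the action nor the reduction is linear.

Notation and the quoted results are gathered in Section \ref{prelim}, and Section \ref{basic} describes the spaces with bounded alternating sums. The positive results are proved in Section \ref{positive}. Section \ref{negative} contains the negative results and closes with Theorems \ref{main} and \ref{incomparable}, which put the two parts together.

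\section{Preliminaries}
\label{prelim}

Our general references are \cite{Kechris} for descriptive set theory and \cite{AK} for Banach spaces.

\subsection{Actions of Polish groups}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. We say that $E$ is \emph{Borel reducible} to $F$ ($E\leq_B F$) if there is a Borel map $f$ such that $x\mathrel{E}x'\Leftrightarrow f(x)\mathrel{F}f(x')$. If $E\leq_B F$ and $F\leq_B E$, the two relations are \emph{Borel bireducible}.

For a Polish group $G$, a \emph{Borel $G$-space} is a standard Borel space with a Borel action of $G$. An equivalence relation is \emph{classifiable by $G$} if it is Borel reducible to the orbit equivalence relation of some Borel $G$-space. An orbit equivalence relation of an abelian Polish group will be called \emph{universal} if every relation classifiable by some abelian Polish group is Borel reducible to it.

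The family $\F(G)$ of closed subsets of $G$, with the Effros Borel structure and the translation action, is a Borel $G$-space. As in \cite{GP}, its orbit equivalence relation is denoted by $E_G$.

\begin{theorem}[Becker and Kechris, {\cite[Theorems 5.2.1 and 2.6.1]{BK}}]
\label{BK}
Let $G$ be a Polish group and $Y$ be a Borel $G$-space.
\begin{enumerate}
\item The Borel structure of $Y$ is generated by a Polish topology in which the action is continuous.
\item There is an equivariant Borel injection of $Y$ into $\F(G)^\omega$, where $G$ acts by translation on each coordinate.
\end{enumerate}
\end{theorem}

A Polish group $G$ \emph{involves} a Polish group $H$ if there is a continuous homomorphism from a closed subgroup of $G$ onto $H$. Such a homomorphism is automatically open, so $H$ is a topological quotient of that subgroup.

\begin{theorem}[Mackey and Hjorth, see {\cite[Theorem 2.3.5]{BK}}]
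\label{MH}
If $G$ involves $H$, then every equivalence relation classifiable by $H$ is classifiable by $G$.
\end{theorem}

We will also use the fact that an abelian Polish group has a compatible invariant metric, and that every such metric is complete.

\subsection{Banach spaces}

All Banach spaces are real, and $B_X$ is the closed unit ball of $X$. A separable Banach space is regarded as a Polish group under addition.

By a \emph{basis} we mean a normalized Schauder basis. A space $S$ with a basis $(e_n)_{n\in\omega}$ is identified with the set of all $x\in\R^\omega$ for which $\sum_n x(n)e_n$ converges. The inclusion of $S$ in $\R^\omega$ is continuous, so $S$ acts continuously on $\R^\omega$ by translations. We write $\R^\omega/S$ for the orbit equivalence relation of this action.

A basis is \emph{boundedly complete} if every series $\sum_n x(n)e_n$ with bounded partial sums converges. Every basis of a reflexive space has this property. A basis is \emph{asymptotically $c_0$ with constant $K_0$} if for each $m$ there is $n$ such that
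$$\|z_1+\ldots+z_m\|\leq K_0\max_{j\leq m}\|z_j\|$$
for all finitely supported vectors with $n<\supp z_1<\ldots<\supp z_m$. Tsirelson's original space $T^*$ is reflexive and has a basis which is asymptotically $c_0$ with constant $2$ (see \cite{Ts} and \cite{CS}).

A sequence $(x_n)$ \emph{generates the spreading model} $(s_i)_{i\geq1}$ if, for all scalars $a_1,\ldots,a_m$, the norm $\|\sum_{i\leq m}a_ix_{n_i}\|$ tends to $\|\sum_{i\leq m}a_is_i\|$ as $n_1<\ldots<n_m$ tend to infinity. Every normalized weakly null sequence has a subsequence generating a spreading model. In such a model, replacing some of the coefficients $a_i$ by zeros does not increase the norm (see \cite{BL}).

\section{Basic properties of alternating sums}
\label{basic}

The following notion is the case $p=\infty$ of the alternating $p$-Banach--Saks property (cf. \cite{Braga}).

\begin{definition}
A Banach space $X$ has \emph{bounded alternating sums} if there is $K>0$ such that for every sequence $(x_n)_{n\in\omega}\subseteq B_X$ and every $m\geq1$ there are $n_1<\ldots<n_{2m}$ with
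$$\Bigl\|\sum_{i=1}^{2m}(-1)^ix_{n_i}\Bigr\|\leq K.$$
\end{definition}

This property is invariant under isomorphisms and passes to subspaces. The unit vectors show that $\ell_p$ does not have it for $1\leq p<\infty$. The facts in this section are routine, and we include their short proofs.

\begin{lemma}
\label{hyperplane}
If a closed hyperplane of $X$ has bounded alternating sums, then so does $X$.
\end{lemma}

\begin{proof}
Suppose that $\ker\lambda$ has the property with constant $K$, where $\lambda\in X^*$ and $\lambda(e)=1$. Put $Px=x-\lambda(x)e$. Given $(x_n)\subseteq B_X$ and $m$, pass to a subsequence on which any two values of $\lambda$ differ by at most $1/(m\|e\|)$. Applying the assumption to $(Px_n)$, we get an alternating sum of $2m$ of the vectors $x_n$ with norm at most $K\|P\|+1$.
\end{proof}

\begin{lemma}
\label{czero}
For every sequence $(x_n)\subseteq B_{c_0}$ there are $n_1<n_2<\ldots$ such that $\|\sum_{i=1}^{2m}(-1)^ix_{n_i}\|\leq3$ for all $m$. In particular, $c_0$ has bounded alternating sums.
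\end{lemma}

\begin{proof}
We may assume that $(x_n)$ converges coordinatewise. The vectors $d_j=x_{2j}-x_{2j-1}$ have norm at most $2$ and tend to $0$ coordinatewise. Hence there are $j_1<j_2<\ldots$ and pairwise disjoint intervals $I_l\subseteq\omega$ such that $|d_{j_l}|\leq2^{-l}$ outside $I_l$. Every partial sum of $\sum_{l\geq1}d_{j_l}$ has norm at most $3$.
\end{proof}

\begin{lemma}
\label{hump}
Let $X$ have a basis which is asymptotically $c_0$ with constant $K_0$, and let $M\subseteq\omega$ be infinite. If $(u^j_k)_{k\in M}\subseteq B_X$ is weakly null for $j=1,\ldots,m$, then there are $k_1<\ldots<k_m$ in $M$ such that $\|\sum_{j=1}^mu^j_{k_j}\|\leq K_0+1$. If $X$ is moreover reflexive, then it has bounded alternating sums.
\end{lemma}

\begin{proof}
Let $n$ correspond to $m$ in the definition of an asymptotically $c_0$ basis, and put $\theta=1/(K_0+m)$. The sequences tend to $0$ coordinatewise. So we can choose successively $k_1<\ldots<k_m$ in $M$ and finitely supported $z_j$ with $n<\supp z_1<\ldots<\supp z_m$ and $\|u^j_{k_j}-z_j\|\leq\theta$. Then $\|\sum_ju^j_{k_j}\|\leq K_0(1+\theta)+m\theta=K_0+1$.

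If $X$ is reflexive and $(x_n)\subseteq B_X$, pass to a weakly convergent subsequence and apply the first statement to $u^j_k=(x_{2k}-x_{2k-1})/2$.
\end{proof}

The next description is needed only for the examples. It says that $X$ has bounded alternating sums exactly when it omits $\ell_1$ and the spreading models of its normalized weakly null sequences are uniformly equivalent to the basis of $c_0$.

\begin{proposition}
\label{spreading}
A Banach space $X$ has bounded alternating sums if and only if it contains no copy of $\ell_1$ and there is $K$ such that $\|s_1+\ldots+s_m\|\leq K$ for all $m$ and all spreading models $(s_i)$ generated by normalized weakly null sequences in $X$.
\end{proposition}

\begin{proof}
Suppose that $X$ has bounded alternating sums with constant $K$. Then it contains no copy of $\ell_1$. Applying the definition to the tails of a normalized weakly null sequence generating $(s_i)$, we obtain
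$$\Bigl\|\sum_{i=1}^ms_i\Bigr\|=\Bigl\|\sum_{i=1}^ms_{2i}\Bigr\|\leq\Bigl\|\sum_{i=1}^{2m}(-1)^is_i\Bigr\|\leq K.$$

Conversely, let $(x_n)\subseteq B_X$. By Rosenthal's $\ell_1$ theorem we may assume that $(x_n)$ is weakly Cauchy. Then the vectors $d_j=x_{2j}-x_{2j-1}$ form a weakly null sequence. Along a subsequence, $\|d_j\|$ converges to some $c\leq2$, and either $c=0$ or $(d_j/\|d_j\|)$ generates a spreading model. In both cases, a sum of $m$ sufficiently late terms of this subsequence has norm at most $2K+1$.
\end{proof}

\begin{example}
\label{cotype}
An infinite-dimensional space of finite cotype does not have bounded alternating sums. Otherwise it would omit $\ell_1$, and hence contain a normalized weakly null sequence. By Proposition \ref{spreading}, it would have a spreading model equivalent to the basis of $c_0$. It would then contain the spaces $\ell_\infty^m$ uniformly, which finite cotype excludes.
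\end{example}

\begin{example}
\label{CK}
Let $L$ be an infinite compact metrizable space. Then $C(L)$ has bounded alternating sums if and only if it is isomorphic to $c_0$. One direction is Lemma \ref{czero}. If $C(L)$ is not isomorphic to $c_0$, then it contains a copy of $C([0,\omega^\omega])$. For countable $L$ this follows from \cite{BP}, and for uncountable $L$ the space $C(L)$ contains every separable Banach space. The ordinal interval $[0,\omega^\omega]$ is homeomorphic to the Schreier family $\{A\subseteq\omega:\ |A|\leq\min A\}\cup\{\emptyset\}$ (cf. \cite{Schreier}). Consider the functions $x_n(A)=|A\cap\{n\}|$ on this family. If $n_1<\ldots<n_{4r}$, then $\sum_{i=1}^{4r}(-1)^ix_{n_i}$ takes the value $r$ at $\{n_{2r+2},n_{2r+4},\ldots,n_{4r}\}$.
\end{example}

\section{Actions of spaces without bounded alternating sums}
\label{positive}

Here we show that a space without bounded alternating sums involves all abelian Polish groups. We first isolate a sufficient condition and check it for $\ell_p$. Then we verify it in general and pass to the relation $E_X$.

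\subsection{Graded systems}

Fix a partition $(L_k)_{k\geq1}$ of the positive integers into infinite sets, and let $k(i)$ be given by $i\in L_{k(i)}$.

\begin{definition}
A linearly independent sequence $(y_i)_{i\geq1}$ in a Banach space is a \emph{graded system} if $\|y_i\|\leq2^{-k(i)}$ for all $i$, and there are constants $R_k\geq1$ such that
\begin{equation}
\label{graded}
\sum_{i\in L_k}|a_i|\leq R_k\|x\|
\end{equation}
for every $k$ and every finite sum $x=\sum_ia_iy_i$ with integer coefficients and $\|x\|\leq1$.
\end{definition}

It is essential that only integer coefficients are allowed. With real ones, (\ref{graded}) would force the space to contain $\ell_1$. The proof below adapts the classical argument showing that every separable Banach space is a linear quotient of $\ell_1$.

\begin{proposition}
\label{quotient}
Let $H$ be the closed subgroup of a Banach space generated by a graded system. Then for every abelian Polish group $G$ there is a continuous homomorphism from $H$ onto $G$.
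\end{proposition}

\begin{proof}
Put $\delta_k=2^{-k}/R_k$. Choose a compatible invariant metric on $G$ bounded by $\delta_1$, and write $|g|$ for the distance from $g$ to $0$. For each $k$, let $(g_i)_{i\in L_k}$ list a dense subset of $\{g\in G:\ |g|\leq\delta_k\}$, possibly with repetitions. Since the $y_i$ are linearly independent, the formula
$$\pi\Bigl(\sum_ia_iy_i\Bigr)=\sum_ia_ig_i$$
defines a homomorphism on the group of their finite integer combinations. If $x=\sum_ia_iy_i$ is in this group and $\|x\|\leq1$, then (\ref{graded}) gives
$$|\pi(x)|\leq\sum_{k\geq1}\delta_k\sum_{i\in L_k}|a_i|\leq\sum_{k\geq1}2^{-k}\|x\|=\|x\|.$$
So $\pi$ is uniformly continuous. As $G$ is complete, $\pi$ extends to a continuous homomorphism $\pi\colon H\to G$.

Let $g\in G$. Since $|g|\leq\delta_1$, we can choose recursively $i_k\in L_k$ so that
$$|g-g_{i_1}-\ldots-g_{i_k}|\leq\delta_{k+1}$$
for all $k$. The series $\sum_ky_{i_k}$ converges absolutely. Its sum lies in $H$ and is mapped by $\pi$ to $g$.
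\end{proof}

\begin{example}
\label{ellp}
Let $1\leq p<\infty$ and let $(e_i)$ be the unit vectors of $\ell_p$. The vectors $y_i=2^{-k(i)}e_i$ form a graded system. Indeed, if $x=\sum_ia_iy_i$ has integer coefficients and $\|x\|\leq1$, then
$$\sum_{i\in L_k}|a_i|\leq\sum_{i\in L_k}|a_i|^p\leq2^{kp}\|x\|^p\leq2^{kp}\|x\|.$$
Consequently, $\ell_p$ involves every abelian Polish group.
\end{example}

\subsection{The general case}

In an arbitrary space we have no coordinate projections with which to separate the sets $L_k$. Instead, we construct functionals which detect any prescribed finite set of vectors of a suitable size and almost vanish on all the other vectors. The construction is in the spirit of the partial unconditionality theorems for a single weakly null sequence (cf. \cite{Odell}).

\begin{proposition}
\label{system}
Every Banach space without bounded alternating sums contains a graded system.
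\end{proposition}

\begin{proof}
Let $X$ be such a space. Put $P=\{(n,n')\in\omega^2:\ n<n'\}$. For $t,t'\in P$ write $t<t'$ if both entries of $t$ are smaller than both entries of $t'$. Fix a non-principal ultrafilter $\U$ on $\omega$ and define an ultrafilter $\V$ on $P$ by
$$A\in\V\ \Leftrightarrow\ \{n:\ \{n':\ (n,n')\in A\}\in\U\}\in\U.$$
All limits in $t$ below are taken along $\V$. Note that $\{t:\ t'<t\}\in\V$ for each $t'\in P$.

{\bf The vectors. }Fix $k\geq1$. By the assumption, there are $m_k\geq1$ and $(x^k_n)_{n\in\omega}\subseteq B_X$ such that $\|\sum_{i=1}^{2m_k}(-1)^ix^k_{n_i}\|>2^{k+3}$ whenever $n_1<\ldots<n_{2m_k}$. For $t=(n,n')\in P$ put
$$z^k_t=2^{-k-1}(x^k_{n'}-x^k_n).$$
Then $\|z^k_t\|\leq2^{-k}$ and
\begin{equation}
\label{large}
\|z^k_{t_1}+\ldots+z^k_{t_{m_k}}\|>4\quad\text{whenever }t_1<\ldots<t_{m_k}.
\end{equation}
For $\varphi\in X^*$, both $\varphi(x^k_n)$ and $\varphi(x^k_{n'})$ converge along $\V$ to the $\U$-limit of $(\varphi(x^k_n))_n$. Hence $\lim_tz^k_t=0$ in the weak topology.

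{\bf The functionals. }By (\ref{large}) and the triangle inequality, $\lim_t\|z^k_t\|\geq4/m_k$. Choose $u^k_t\in B_{X^*}$ with $u^k_t(z^k_t)=\|z^k_t\|$. Let $u^k$ be the weak$^*$ limit of $(u^k_t)_t$ and put $h^k_t=u^k_t-u^k$. Then $\|h^k_t\|\leq2$, the weak$^*$ limit of $(h^k_t)_t$ is $0$, and $\lim_th^k_t(z^k_t)\geq4/m_k$.

For every increasing sequence $s=(t_1,\ldots,t_{m_k})$ in $P$, use (\ref{large}) to choose $f^k_s\in B_{X^*}$ with
$$f^k_s(z^k_{t_1}+\ldots+z^k_{t_{m_k}})>4.$$
For shorter increasing sequences $s$, including the empty one, define $f^k_s\in B_{X^*}$ by downward recursion as the weak$^*$ limit of $(f^k_{s^\frown t})_t$. Put
$$g^k_{s^\frown t}=f^k_{s^\frown t}-f^k_s.$$
For each $s$ of length less than $m_k$, the weak$^*$ limit of $(g^k_{s^\frown t})_t$ is $0$.

{\bf The selection. }We now choose $t_1<t_2<\ldots$ in $P$ and put $y_i=z^{k(i)}_{t_i}$ and $h_i=h^{k(i)}_{t_i}$. Let $\G_i$ be the finite set consisting of $h_i$ and of all $g^{k(i)}_s$, where $s=(t_{j_1},\ldots,t_{j_l})$, $1\leq l\leq m_{k(i)}$, and $j_1<\ldots<j_l=i$ belong to $L_{k(i)}$. We require that:
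\begin{itemize}
\item[(a)] $h_i(y_i)\geq3/m_{k(i)}$;
\item[(b)] $|f^{k(i)}_\emptyset(y_i)|\leq1/m_{k(i)}$;
\item[(c)] $|\varphi(y_j)|\leq2^{-i-j}/m_{k(j)}$ whenever $i\neq j$ and $\varphi\in\G_i$.
\end{itemize}
Suppose that $t_1,\ldots,t_{i-1}$ are chosen. There are finitely many requirements on $t_i$, and each of them holds on a set from $\V$. For (a), this follows from $\lim_th^k_t(z^k_t)\geq4/m_k$. For (b), and for the values of the earlier functionals at $y_i$, it follows from the weak convergence of $z^k_t$ to $0$. For the values of the members of $\G_i$ at the earlier vectors, it follows from the weak$^*$ convergence of $h^k_t$ and $g^k_{s^\frown t}$ to $0$. So $t_i$ can be chosen.

{\bf The estimates. }Let $x=\sum_ja_jy_j$ be a finite sum with real coefficients, and put $\sigma=\max_j|a_j|/m_{k(j)}$. By (c),
\begin{equation}
\label{error}
\sum_{j\neq i}|a_j|\,|\varphi(y_j)|\leq2^{-i}\sigma\quad\text{for all }i\text{ and }\varphi\in\G_i.
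\end{equation}
Take $i$ at which the maximum defining $\sigma$ is attained. By (a) and (\ref{error}), we have $2\|x\|\geq|h_i(x)|\geq3\sigma-\sigma$. Thus $\sigma\leq\|x\|$, that is,
\begin{equation}
\label{coefficient}
|a_j|\leq m_{k(j)}\|x\|\quad\text{for all }j.
\end{equation}
In particular, the $y_j$ are linearly independent.

Assume now that the $a_j$ are integers and $\|x\|\leq1$. Fix $k$ and write $m=m_k$. We claim that no non-zero value occurs $m$ times among the $a_j$ with $j\in L_k$. Suppose that $a_{i_1}=\ldots=a_{i_m}=a\neq0$, where $i_1<\ldots<i_m$ are in $L_k$. Let $s=(t_{i_1},\ldots,t_{i_m})$ and
$$\psi=f^k_s-f^k_\emptyset=\sum_{l=1}^mg^k_{s\upharpoonright l}.$$
Then $\|\psi\|\leq2$, and $\psi(y_{i_1}+\ldots+y_{i_m})>3$ by (b). Since $g^k_{s\upharpoonright l}\in\G_{i_l}$, inequality (\ref{error}) yields
$$\sum_{j\notin\{i_1,\ldots,i_m\}}|a_j|\,|\psi(y_j)|\leq\sum_{l=1}^m2^{-i_l}\sigma\leq1.$$
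Therefore $2\geq|\psi(x)|>3|a|-1\geq2$, which is impossible.

By (\ref{coefficient}), the coefficients $a_j$ with $j\in L_k$ take at most $2m$ non-zero values. By the claim, at most $2m^2$ of these coefficients are non-zero. Using (\ref{coefficient}) again, we obtain (\ref{graded}) with $R_k=2m_k^3$.
\end{proof}

\subsection{Translations of closed sets}

To pass from arbitrary actions of $X$ to $E_X$, Gao and Pestov use an embedding of $X\times\mathbb{Z}$ into $X$. We apply the same coding idea to a hyperplane, so that no such embedding is needed.

\begin{lemma}
\label{coding}
Let $X_0$ be a closed hyperplane of a separable Banach space $X$. Then every equivalence relation classifiable by $X_0$ is Borel reducible to $E_X$.
\end{lemma}

\begin{proof}
By Theorem \ref{BK}(2), it is enough to reduce the orbit equivalence relation of $X_0$ on $\F(X_0)^\omega$. Write $X_0=\ker\lambda$ and fix $e$ with $\lambda(e)=1$. For $\bar F=(F_n)_{n\in\omega}\in\F(X_0)^\omega$ let
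$$\Theta(\bar F)=X_0\cup\bigcup_{n\in\omega}\bigl(F_n+(n+1)e\bigr).$$
This set is closed. It meets an open set $U$ if and only if $X_0$ meets $U$ or some $F_n$ meets $U-(n+1)e$, so $\Theta$ is Borel.

For $v\in X_0$, the equality $\Theta(\bar F)+v=\Theta(\bar F')$ holds if and only if $F_n+v=F'_n$ for all $n$. For $v\notin X_0$ it never holds, since the minimum of $\lambda$ on each set $\Theta(\bar F)$ is $0$. Hence $\Theta$ is a reduction.
\end{proof}

\begin{proposition}
\label{universal}
If a separable Banach space $X$ does not have bounded alternating sums, then $E_X$ is universal.
\end{proposition}

\begin{proof}
Let $X_0$ be a closed hyperplane of $X$. By Lemma \ref{hyperplane}, it does not have bounded alternating sums. By Propositions \ref{system} and \ref{quotient}, it involves every abelian Polish group. Now apply Theorem \ref{MH} and Lemma \ref{coding}.
\end{proof}

\section{Actions of spaces with bounded alternating sums}
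\label{negative}

We turn to the obstructions. First we prove two-sided local estimates for a reduction of $\R^\omega/S$ to an arbitrary action of a Banach space. Then we use them to extract sequences of vectors from the reduction.

\subsection{Local estimates for reductions}
\label{local}

Throughout this subsection, $S$ is a Banach space with a basis $(e_n)_{n\in\omega}$, and $X$ is a separable Banach space by which $\R^\omega/S$ is classifiable. By Theorem \ref{BK}(1), we can fix a continuous action of $X$ on a Polish space $Y$ and a Borel reduction $f\colon\R^\omega\to Y$ of $\R^\omega/S$ to its orbit equivalence relation. For $x,x'\in\R^\omega$ with $x-x'\in S$ put
$$\rho(x,x')=\inf\{\|v\|:\ v\in X\ \wedge\ v\cdot f(x)=f(x')\}.$$
Let $\Gamma\subseteq S$ be the countable group of finitely supported rational sequences. Let $\Gamma_N$ consist of its members which vanish at all coordinates below $N$. Norms of elements of $\Gamma$ are computed in $S$.

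\begin{lemma}
\label{cocycle}
There are a $\Gamma$-invariant dense $G_\delta$ set $C\subseteq\R^\omega$ and continuous maps $v_a\colon C\to X$, for $a\in\Gamma$, such that $f$ and all the functions $x\mapsto\rho(x,x+a)$ are continuous on $C$, and
$$f(x+a)=v_a(x)\cdot f(x),\qquad\|v_a(x)\|\leq\rho(x,x+a)+\|a\|$$
for all $x\in C$ and $a\in\Gamma$.
\end{lemma}

\begin{proof}
The sets $\{x:\ \rho(x,x+a)<r\}$ are analytic, so each function $x\mapsto\rho(x,x+a)$ is Baire measurable. Hence these functions and $f$ have continuous restrictions to some dense $G_\delta$ set $C_0$. Put $v_0=0$. For $a\neq0$, the set
$$\{(x,v)\in C_0\times X:\ v\cdot f(x)=f(x+a)\ \wedge\ \|v\|<\rho(x,x+a)+\|a\|\}$$
is Borel and has a non-empty section over every $x\in C_0$. By the Jankov--von Neumann theorem it has a Baire measurable uniformization $v_a$. All the $v_a$ have continuous restrictions to a dense $G_\delta$ set $C_1\subseteq C_0$. Let $C=\bigcap_{b\in\Gamma}(C_1+b)$.
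\end{proof}

Fix $C$ and $(v_a)_{a\in\Gamma}$ as above. The upper estimate is a locally uniform version of Hjorth's orbit continuity lemma (see \cite[Lemma 3.17]{Hbook}).

\begin{lemma}
\label{upper}
For every $\eta>0$ and every non-empty open $U\subseteq\R^\omega$ there are $\delta>0$ and a non-empty open $V\subseteq U$ such that $\rho(x,x+a)\leq\eta$ for all $x\in C\cap V$ and all $a\in\Gamma$ with $\|a\|\leq\delta$.
\end{lemma}

\begin{proof}
The sets
$$F_n=\{x\in C:\ \rho(x,x+a)\leq\eta\text{ for all }a\in\Gamma\text{ with }\|a\|\leq2^{-n}\}$$
are closed in $C$. It suffices to show that $F=\bigcup_nF_n$ is comeager. Indeed, some $F_n$ is then dense in a non-empty open $V\subseteq U$, and so contains $C\cap V$.

By the Kuratowski--Ulam theorem in $\R^\omega\times S$, for comeager many $x\in\R^\omega$ the set $C_x=\{g\in S:\ x+g\in C\}$ is comeager in $S$. Fix such an $x$ and a non-empty open $W\subseteq S$. As $u$ runs through a countable dense subset of $X$, the analytic sets
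$$A_u=\{g\in S:\ v\cdot f(x)=f(x+g)\text{ for some }v\in X\text{ with }\|v-u\|<\eta/2\}$$
cover $S$. Hence some $A_u$ is comeager in a non-empty open $W'\subseteq W$. Note that $\rho(x+g,x+g')<\eta$ for all $g,g'\in A_u$.

Choose $n$ and a non-empty open $W''\subseteq S$ with $W''+2^{-n}B_S\subseteq W'$. Let $a\in\Gamma$ and $\|a\|\leq2^{-n}$. For comeager many $g\in W''$, both $g$ and $g+a$ are in $A_u$, so $\rho(x+g,x+g+a)<\eta$. The left-hand side is a continuous function of $g\in C_x$. It is therefore at most $\eta$ on all of $W''\cap C_x$. This shows that $x+g\in F_n$ for every $g\in W''\cap C_x$.

Since $W$ was arbitrary, $\{g\in S:\ x+g\in F\}$ is comeager in $S$. This holds for comeager many $x$, so the Kuratowski--Ulam theorem gives $g\in S$ for which $F-g$ is comeager. Hence $F$ is comeager.
\end{proof}

The lower estimate uses the fact that $f$ sends different cosets to different orbits. It is proved by a gliding hump argument, as are the estimates in \cite{DH}.

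\begin{lemma}
\label{lower}
There are $N\in\omega$ and a non-empty open $U\subseteq\R^\omega$ such that $\rho(x,x+a)\geq2^{-N}$ for all $x\in C\cap U$ and all $a\in\Gamma_N$ with $\|a\|\geq1$.
\end{lemma}

\begin{proof}
Assume the contrary. Then each of the sets
$$D_N=\{x\in C:\ \rho(x,x+a)<2^{-N}\text{ for some }a\in\Gamma_N\text{ with }\|a\|\geq1\}$$
is dense and open in $C$. So $C'=\bigcap_{N\in\omega}\bigcap_{b\in\Gamma}(D_N+b)$ is a $\Gamma$-invariant dense $G_\delta$ subset of $\R^\omega$ contained in $C$. Write $C'=\bigcap_{j\in\omega}O_j$ with each $O_j$ open in $\R^\omega$.

Pick $x_0\in C'$. Suppose that $x_j\in C'$ is defined, together with $N_l$ and $a_l$ for $l<j$. Choose $N_j\geq j$ above all these $N_l$ and above the supports of all these $a_l$, and so large that $O_j$ contains every point agreeing with $x_j$ below $N_j$. Since $x_j\in D_{N_j}$, there are $a_j\in\Gamma_{N_j}$ and $w_j\in X$ with
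$$\|a_j\|\geq1,\qquad\|w_j\|<2^{-j},\qquad f(x_j+a_j)=w_j\cdot f(x_j).$$
Put $x_{j+1}=x_j+a_j\in C'$.

The points $x_j$ converge in $\R^\omega$ to a point $x_\infty$ which agrees with $x_j$ below $N_j$ for every $j$. Thus $x_\infty\in C'$. By the continuity of $f$ on $C$ and the continuity of the action,
$$f(x_\infty)=\lim_jf(x_j)=\Bigl(\sum_{j\in\omega}w_j\Bigr)\cdot f(x_0).$$
Hence $x_\infty-x_0\in S$. However, the basis expansion of $x_\infty-x_0$ consists of the successive blocks $a_j$, each of norm at least $1$, so it diverges.
\end{proof}

\begin{corollary}
\label{estimates}
For every $K>0$ there are $\eps>0$, integers $N,m\geq1$ and a non-empty open $V\subseteq\R^\omega$, membership in which depends only on the coordinates below $N$, such that for all $x\in C\cap V$:
\begin{itemize}
\item[(a)] $\|v_a(x)\|\leq\eps$ whenever $a\in\Gamma$ and $\|a\|\leq1/m$;
\item[(b)] $\rho(x,x+a)>K\eps$ whenever $a\in\Gamma_N$ and $\|a\|\geq1$.
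\end{itemize}
\end{corollary}

\begin{proof}
Take $N_0$ and $U$ from Lemma \ref{lower}, and let $0<\eps<2^{-N_0}/K$. Apply Lemma \ref{upper} to $U$ and $\eta=\eps/2$ to get $\delta$ and $V$. Choose $m$ with $1/m\leq\min\{\delta,\eps/2\}$. Finally, shrink $V$ to a basic open set and take $N>N_0$ large enough.
\end{proof}

\subsection{Reductions of $\R^\omega/\ell_p$}

Since the acting group is abelian, the maps $v_a$ are almost additive along a sparse sequence of coordinates. This turns the local estimates into a statement about the norms of $S$ and $X$ alone. For a sequence of vectors $(w_n)$ and a finite set $A$ of indices, write $w_A=\sum_{n\in A}w_n$.

\begin{proposition}
\label{linear}
Let $S$ have a basis $(e_n)$, and let $\R^\omega/S$ be classifiable by a separable Banach space $X$. Then for every $K>0$ there are $m\geq1$, an infinite $M\subseteq\omega$ and $(w_n)_{n\in M}\subseteq B_X$ such that
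$$\|e_A-e_B\|\geq m\ \Rightarrow\ \|w_A-w_B\|>K$$
for all finite $A,B\subseteq M$.
\end{proposition}

\begin{proof}
We keep the notation of Subsection \ref{local}. Apply Corollary \ref{estimates} with $K+2$ in place of $K$ to get $\eps$, $N$, $m$ and $V$. Fix $x\in C\cap V$. For $n\geq N$ put $b_n=e_n/m$ and $w_n=v_{b_n}(x)/\eps$. By part (a) of the corollary, $w_n\in B_X$.

For $a\in\Gamma$ we have $f(x+a+b_n)=(v_a(x+b_n)+\eps w_n)\cdot f(x)$ and $f(x+a)=v_a(x)\cdot f(x)$. Consequently,
\begin{equation}
\label{commute}
f(x+a+b_n)=\bigl(\eps w_n+v_a(x+b_n)-v_a(x)\bigr)\cdot f(x+a).
\end{equation}
The points $x+b_n$ lie in $C$ and converge to $x$ in $\R^\omega$, so $v_a(x+b_n)\to v_a(x)$ for each fixed $a$. We can therefore choose $N\leq n_1<n_2<\ldots$ such that
$$\|v_{b_A}(x+b_{n_j})-v_{b_A}(x)\|\leq2^{-j}\eps\quad\text{for all }A\subseteq\{n_1,\ldots,n_{j-1}\}.$$
Let $M=\{n_j:\ j\geq1\}$. Given a finite $A\subseteq M$, add its elements one at a time in increasing order, using (\ref{commute}) at each step. We obtain
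$$f(x+b_A)=(\eps w_A+r_A)\cdot f(x),\quad\text{where }\|r_A\|\leq\eps\sum_{j\geq1}2^{-j}=\eps.$$

Let now $A,B\subseteq M$ be finite with $\|e_A-e_B\|\geq m$. Then $x+b_B\in C\cap V$, and $b_A-b_B$ is an element of $\Gamma_N$ of norm at least $1$. By part (b) of the corollary,
$$(K+2)\eps<\rho(x+b_B,x+b_A)\leq\eps\|w_A-w_B\|+2\eps.$$
Thus $\|w_A-w_B\|>K$.
\end{proof}

\begin{corollary}
\label{noellp}
If a separable Banach space $X$ has bounded alternating sums, then $\R^\omega/\ell_p$ is not classifiable by $X$ for any $1\leq p<\infty$.
\end{corollary}

\begin{proof}
Let $K$ witness that $X$ has bounded alternating sums. If $\R^\omega/\ell_p$ were classifiable by $X$, Proposition \ref{linear} would give $m$, $M$ and $(w_n)_{n\in M}$ for this $K$. Take $r$ with $(2r)^{1/p}\geq m$. Then $\|\sum_{i=1}^{2r}(-1)^iw_{n_i}\|>K$ for all $n_1<\ldots<n_{2r}$ in $M$, contrary to the choice of $K$.
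\end{proof}

\begin{corollary}
\label{nobc}
If $S$ has a boundedly complete basis, then $\R^\omega/S$ is not classifiable by $c_0$.
\end{corollary}

\begin{proof}
Otherwise, apply Proposition \ref{linear} with $K=3$, and then Lemma \ref{czero} to $(w_n)_{n\in M}$. We get $n_1<n_2<\ldots$ in $M$ such that $\|\sum_{i=1}^{2r}(-1)^ie_{n_i}\|<m$ for all $r$. So the series $\sum_i(-1)^ie_{n_i}$ has bounded partial sums. It does not converge, since its terms have norm $1$. This contradicts bounded completeness.
\end{proof}

\subsection{Reductions of $\R^\omega/c_0$}

Proposition \ref{linear} says nothing when $S=c_0$. In this case we replace the unit vectors by the summing basis. The idea of testing a map into a reflexive space on sums of summing vectors comes from Kalton \cite{Kalton}. The concentration argument is modelled on that of Baudier, Lancien and Schlumprecht \cite{BLS} for Lipschitz maps into $T^*$.

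\begin{proposition}
\label{noczero}
If $X$ is a reflexive space with an asymptotically $c_0$ basis, then $\R^\omega/c_0$ is not classifiable by $X$.
\end{proposition}

\begin{proof}
Assume that it is, and use the notation of Subsection \ref{local} with $S=c_0$. Let $K_0$ be the constant of the basis of $X$ and put $K_1=K_0+1$. Apply Corollary \ref{estimates} with $K=4K_1+2$ to get $\eps$, $N$, $m$ and $V$.

For $N<k\leq\infty$, let $s_k\in\R^\omega$ be equal to $1/m$ on $[N,k)$ and to $0$ elsewhere. For finite $k$ we have $s_k\in\Gamma_N$ and $\|s_k\|=1/m$. Since $C$ is comeager, there is $x\in V$ with $x+js_\infty\in C$ for $j=0,\ldots,m$. All these points belong to $V$. By part (a) of the corollary, the vectors
$$u^j_k=v_{s_k}\bigl(x+(m-j)s_\infty\bigr)\qquad(1\leq j\leq m,\ N<k<\infty)$$
have norm at most $\eps$.

For $\bar k=(k_1,\ldots,k_m)$ with $N<k_1<\ldots<k_m<\infty$ put
$$s_{\bar k}=\sum_{j=1}^ms_{k_j},\qquad\Phi(\bar k)=\sum_{j=1}^mv_{s_{k_j}}\Bigl(x+\sum_{i>j}s_{k_i}\Bigr).$$
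Adding $s_{k_m},\ldots,s_{k_1}$ to $x$ in this order, we see that $f(x+s_{\bar k})=\Phi(\bar k)\cdot f(x)$.

The point $x+\sum_{i>j}s_{k_i}$ lies in $C$. It agrees with $x+(m-j)s_\infty$ below $k_{j+1}$ if $j<m$, and everywhere if $j=m$. By the continuity of $v_{s_k}$, there is $h(k)$ such that $\|v_{s_k}(z)-u^j_k\|\leq\eps/m$ whenever $1\leq j\leq m$ and $z\in C$ agrees with $x+(m-j)s_\infty$ below $h(k)$. Choose an infinite set $M$ of integers greater than $N$ such that $k'\geq h(k)$ for all $k<k'$ in $M$. Then
\begin{equation}
\label{approx}
\Bigl\|\Phi(\bar k)-\sum_{j=1}^mu^j_{k_j}\Bigr\|\leq\eps\quad\text{for all }k_1<\ldots<k_m\text{ in }M.
\end{equation}

By reflexivity, we may shrink $M$ so that each $(u^j_k)_{k\in M}$ converges weakly to some $u^j$. Note that $\|u^j_k-u^j\|\leq2\eps$. Two applications of Lemma \ref{hump} give $k_1<\ldots<k_m<l_1<\ldots<l_m$ in $M$ with
$$\Bigl\|\sum_{j=1}^m(u^j_{k_j}-u^j)\Bigr\|\leq2K_1\eps\quad\text{and}\quad\Bigl\|\sum_{j=1}^m(u^j_{l_j}-u^j)\Bigr\|\leq2K_1\eps.$$
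Together with (\ref{approx}), this yields
$$\rho(x+s_{\bar k},x+s_{\bar l})\leq\|\Phi(\bar l)-\Phi(\bar k)\|\leq(4K_1+2)\eps=K\eps.$$
On the other hand, $x+s_{\bar k}\in C\cap V$, and $s_{\bar l}-s_{\bar k}\in\Gamma_N$ takes the value $1$ at the coordinate $k_m$. This contradicts part (b) of Corollary \ref{estimates}.
\end{proof}

\subsection{The characterization}

It remains to combine the results of the last two sections.

\begin{theorem}
\label{main}
For a separable Banach space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ does not have bounded alternating sums;
\item there is a closed subgroup of $X$ of which every abelian Polish group is a topological quotient;
\item $X$ involves $\ell_p$ for some $1\leq p<\infty$;
\item $E_X$ is universal;
\item $\R^\omega/\ell_p$ is classifiable by $X$ for some $1\leq p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
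Condition (1) implies (2) by Propositions \ref{system} and \ref{quotient}, and it implies (4) by Proposition \ref{universal}. Clearly, (2) implies (3). Since $\R^\omega/\ell_p$ is an orbit equivalence relation of $\ell_p$, condition (5) follows from (4) directly, and from (3) by Theorem \ref{MH}. Finally, (5) implies (1) by Corollary \ref{noellp}.
\end{proof}

\begin{remark}
The relation $\R^\omega/\ell_1$ is Borel bireducible with the relation $E_2$ of equality modulo the summable ideal (see \cite{H} and \cite{Kanovei}). So the conditions of Theorem \ref{main} hold if and only if $E_2$ is classifiable by $X$.
\end{remark}

The answer to the question of Gao and Pestov is contained in the next statement.

\begin{corollary}
Let $X$ be an infinite-dimensional separable Banach space.
\begin{enumerate}
\item If $X$ has finite cotype, then $E_X$ is universal. In particular, this holds for $\ell_p$ and $L_p([0,1])$ with $1\leq p<\infty$.
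\item If $X=C(L)$ for a compact space $L$, then $E_X$ is universal if and only if $X$ is not isomorphic to $c_0$.
\item If $X$ is isomorphic to a subspace of $c_0$ or of $T^*$, then no orbit equivalence relation of $X$ is universal.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{main} and Examples \ref{cotype} and \ref{CK}. Part (3) follows from Lemmas \ref{czero} and \ref{hump} and Corollary \ref{noellp}.
\end{proof}

The spaces without bounded alternating sums all give the same relation $E_X$ up to Borel bireducibility. The remaining infinite-dimensional spaces do not.

\begin{theorem}
\label{incomparable}
Let $1\leq p<\infty$.
\begin{enumerate}
\item Neither $\R^\omega/\ell_p$ nor $\R^\omega/T^*$ is classifiable by $c_0$.
\item Neither $\R^\omega/\ell_p$ nor $\R^\omega/c_0$ is classifiable by $T^*$.
\item The relations $E_{c_0}$ and $E_{T^*}$ are $\leq_B$-incomparable, and both are strictly below $E_{\ell_p}$.
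\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Part (1): }The bases of $\ell_p$ and $T^*$ are boundedly complete, so Corollary \ref{nobc} applies.

{\bf Part (2): }For $\ell_p$ use Lemma \ref{hump} and Corollary \ref{noellp}. For $c_0$ use Proposition \ref{noczero}.

{\bf Part (3): }Let $S$ be a space with a basis. Replacing the coordinate $x(0)$ by $0$ reduces $\R^\omega/S$ to the orbit equivalence relation of the hyperplane $\{g\in S:\ g(0)=0\}$ acting on $\R^\omega$. Hence $\R^\omega/S\leq_BE_S$ by Lemma \ref{coding}. Now part (1) shows that $E_{T^*}\not\leq_BE_{c_0}$, and part (2) shows that $E_{c_0}\not\leq_BE_{T^*}$. Both relations are reducible to $E_{\ell_p}$ by Theorem \ref{main}. Since they are incomparable, neither is bireducible with it.
\end{proof}

Theorem \ref{main} determines the spaces by which $\R^\omega/\ell_p$ is classifiable. For $\R^\omega/c_0$ our results are only partial. This relation is classifiable by every separable space which contains $c_0$ or does not have bounded alternating sums, and by no space covered by Proposition \ref{noczero}.

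\begin{problem}
By which separable Banach spaces is $\R^\omega/c_0$ classifiable? In particular, is it classifiable by some reflexive space with bounded alternating sums?
\end{problem}

\end{document}
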